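# Distance-sensitive predecessor search by plain bisection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belazzougui, Boldi and Vigna showed that an index of $O(n\log w)$ bits over a sorted array of $n$ integers of $w$ bits supports predecessor search in time $O(\log\min\{\log d,\ w-\log D\})$. Here $d$ and $D$ are the distances from the query to the nearer and the farther of its two neighbours. We give a short proof whose only imported tool is minimal perfect hashing. We store the ranks of selected round numbers and bisect over the roundings of the query. The same procedure, with other parameters, gives their bounds for evenly spaced keys and for finger search.

## 1. The result and its background

We work on a word RAM with $w\ge2$ bits per word and the usual arithmetic operations. The *keys* $s_1<\dots<s_n$ lie in $[0,2^w)$ and are given in a read-only array. An *index* is whatever we store in addition. A query $x$ asks for its *rank*
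$$r(x)=|\{p:s_p<x\}|.$$
The rank gives the predecessor $x^-=s_{r(x)}$ and the successor $x^+=s_{r(x)+1}$. Two comparisons dispose of queries outside $(s_1,s_n]$, so we assume that both neighbours exist. Put
$$d=\min\{x-x^-,\,x^+-x\},\qquad D=\max\{x-x^-,\,x^+-x\}.$$
As in [BBV], $\log u$ means $\log_2\max\{2,u\}$. All query times are worst-case, and all answers are correct.

**Theorem 1** ([BBV], Theorems 4 and 5 and Corollary 1). *There is an index of $O(n\log w)$ bits that answers every query in time*
$$O\bigl(\log\min\{\log d,\ w-\log D\}\bigr).$$

### Previous work

Before [BBV], Bose et al. [BDDHM] obtained time $O(\log\log d)$ with $O(nw\log\log w)$ bits. The interval-biased search trees of Bille et al. [BLRSSW] gave time $O(w-\log D)$.

Later, Ehrhardt and Mulzer [EM] obtained time $O(\log\log d)$ for dynamic sets. Cicalese et al. [CLGNPU] obtained the better time $O(\log\log_w d)$ for static sets by augmenting a z-fast trie. Both results allow $O(nw)$ bits and concern only $d$, so neither implies Theorem 1.

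To my knowledge, the original proof is still the only proof of the full theorem. It uses:

- a compacted trie, with the names, extents and handles of its nodes;
- a z-fast trie, with a fat binary search that can start on a subinterval;
- an imported range locator, built from monotone minimal perfect hashing and a rank structure;
- a prefix-verification theorem;
- two further search algorithms, one for $d$ and one for $D$, with separate correctness proofs.

### What is new

The main contribution is the proof in Sections 2–5. It has a single search procedure, an ordinary bisection with a two-part invariant (Lemma 1). The idea is to store ranks for every relevant dyadic interval that holds many keys. A failed lookup then shows that an interval around the query holds few keys, and those can be searched directly in the array. This replaces the compacted trie, the z-fast trie and fat binary search. The storage bounds are proved in full (Lemmas 2 and 3), and no result of [BBV] is assumed.

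Section 6 derives the two remaining results of [BBV] from the same lemma. It also reduces the space for the bound in terms of $D$ alone to $o(n)+O(\log w)$ bits.

Several ingredients are borrowed:

- Bisection over levels goes back to van Emde Boas [vEB] and Willard [W]. Willard also finishes by searching a small block of keys.
- Counting the trie nodes that have many keys below them is used by Beame and Fich [BF].
- The scales $2^{2^i}$ come from [BDDHM, BBV].
- Lemma 2 adapts the length-and-offset encoding of [BBPV09].
- Lemma 3 adapts the short pointers of [BBV, §3.1].

### The imported tool

**Retrieval.** *A function from an $m$-element subset of $\{0,\dots,2^w\}$ to $\ell$-bit values, where $1\le\ell=O(w)$, can be stored in $O(m\ell+\log w)$ bits and evaluated in constant time. Outside its domain the result is arbitrary.*

Hagerup and Tholey [HT] give a bijection from the domain to $\{0,\dots,m-1\}$ that takes $O(m+\log w)$ bits and constant evaluation time. Use it to address a packed array of the values. This tool knows nothing about order, and [BBV] assumes it too.

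## 2. Roundings, gaps and rank tables

A *point* is an integer in $[0,2^w]$, and a *height* is an integer in $[0,w]$. Let $d(z)$ be the distance from a point $z$ to the nearest key, so that $d=d(x)$.

The *$h$-roundings* of $z$ are the points $2^h\lfloor z/2^h\rfloor$ and $2^h\lceil z/2^h\rceil$. The *cells* of height $h$ are the intervals $[u2^h,(u+1)2^h)$ that partition $[0,2^w)$.

Put $s_0=-\infty$ and $s_{n+1}=+\infty$. A *gap* is the set of points in an interval $(s_p,s_{p+1}]$, that is, the set of points of rank $p$. There are $n+1$ gaps. The gap of the query $x$ has $g=x^+-x^-\ge D$ points.

A guess $p$ for $r(z)$ can be checked in constant time: test that $0\le p\le n$ and $s_p<z\le s_{p+1}$.

**Definition.** A *rank table* takes a point $z$ and, in constant time, either returns $r(z)$ or fails. It may read the array of keys. It *covers* a set $X$ if it never fails on a point of $X$.

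To cover $X$, it suffices to produce $O(1)$ guesses that include $r(z)$ whenever $z\in X$. We check the guesses and fail if none is right, or if a retrieved value is out of range. Two tables combine into one that covers the union of their sets.

We will cover two kinds of points.

- The *near points* $N_h$ are the points $z$ divisible by $2^h$ with $d(z)\le2^{h+1}$.
- The *heavy points* $H(a,b,t)$ are the endpoints and midpoints of the cells that have height in $(a,b]$ and hold more than $t$ keys.

We need four elementary facts.

**(F1)** *For $t\ge1$, at most $n/t$ cells of each height hold more than $t$ keys. Hence $|H(a,b,t)|\le3(b-a)n/t$.*

This holds because cells of one height are disjoint.

**(F2)** *Each gap contains at most six points of $N_h$.*

These points lie within $2^{h+1}$ of a key bounding the gap, which allows at most three at each end.

**(F3)** *If the gap of $z$ contains a multiple of $2^h$, then it contains an $h$-rounding of $z$.*

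One of the roundings lies between $z$ and that multiple.

**(F4)** *Both $h$-roundings of $z$ lie in $N_h$ if $d(z)\le2^h$. The same holds if $z\in N_k$ for some $k\le h$.*

Rounding moves $z$ by less than $2^h$, which gives the first statement. For the second, either $k=h$ and both roundings equal $z$, or $d(z)\le2^{k+1}\le2^h$.

## 3. The search

Fix a rank table. The following procedure takes heights $a\le b$ and an integer $t\ge0$.

```
Search(a, b, t), on query x:
    lo := a;  hi := b
    while lo < hi:
        h := floor((lo + hi) / 2)
        if the table answers on both h-roundings of x:  hi := h
        else:                                           lo := h + 1
    for each lo-rounding z of x on which the table answers:
        binary search for r(x) among the ranks r(z)-t, ..., r(z)+t
        if it is found, return it
    fail
```

The final binary search is restricted to ranks in $[0,n]$. A candidate $p$ is too large if $s_p\ge x$, too small if $s_{p+1}<x$, and correct otherwise. So Search never returns a wrong answer, and it always takes time $O(\log(b-a)+\log t)$.

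**Lemma 1.** *Suppose that the table covers $N_b\cup H(a,b,t)$. If $g\ge2^a$ and $d\le2^b$, then $\mathrm{Search}(a,b,t)$ returns $r(x)$.*

*Proof.* The loop maintains two invariants:

1. The table answers on both $hi$-roundings of $x$.
2. Some $lo$-rounding of $x$ has rank within $t$ of $r(x)$.

Invariant 1 holds initially by (F4), and the test preserves it.

The gap of $x$ consists of at least $2^a$ consecutive integers, so it contains a multiple of $2^a$. By (F3), some $a$-rounding of $x$ has rank exactly $r(x)$. So invariant 2 holds initially.

Suppose that $lo$ is set to $h+1$. Let $C$ be the cell of height $h+1\in(a,b]$ containing $x$. The table failed on an $h$-rounding of $x$, which is an endpoint or the midpoint of $C$. Since the table covers $H(a,b,t)$, the cell $C$ holds at most $t$ keys. Its left endpoint is therefore an $(h+1)$-rounding of $x$ with rank within $t$ of $r(x)$. So invariant 2 is preserved.

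At the end $lo=hi$, so the table answers on a rounding whose rank is within $t$ of $r(x)$. The binary search around that rank succeeds. ∎

## 4. Storing the ranks

**Lemma 2.** *Any set $X$ of points can be covered by a rank table of $O((n+|X|)\log w)$ bits.*

*Proof.* The value $r(2^w)=n$ is returned directly, so assume $2^w\notin X$. Call a cell *big* if it holds more than $w^2$ keys. No cell of height $0$ is big, so by (F1) there are at most $n/w$ big cells.

For $z\in X$, take the highest cell containing $z$ that is not big. Let $h$ be its height and $z'$ its left endpoint. Store by retrieval the two functions
$$z\mapsto\bigl(h,\ r(z)-r(z')\bigr)\qquad\text{and}\qquad z'\mapsto r(z').$$
Given $z$, we retrieve $h$ and the difference, round $z$ down to get $z'$, and add $r(z')$ to the difference. This is our guess, and it is right whenever $z\in X$.

The first function has $|X|$ values of $O(\log w)$ bits, because $0\le r(z)-r(z')\le w^2$.

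Each chosen cell is the whole universe or a half of a big cell. So the second function has at most $1+2n/w$ values, each of $O(\log n)$ bits. Since $n\le2^w$, it takes $O(n+\log w)$ bits. ∎

Define the *scales*
$$k_i=\min\{w,\,2^{2^i}\}\qquad\text{for } 0\le i\le L=\lceil\log_2\log_2w\rceil .$$
They increase from $k_0=2$ to $k_L=w$, and $\sum_i1/k_i\le2$.

We must cover the near points at every scale. Applying Lemma 2 to all of them would cost an extra factor $L+1$. Instead, each gap keeps the near points of a single scale, and the others are sent there by rounding.

**Lemma 3.** *The set $Z=N_{k_0}\cup\dots\cup N_{k_L}$ can be covered by a rank table of $O(n\log w)$ bits.*

*Proof.* For each gap $G$ that meets $Z$, let $j(G)$ be the largest scale $j$ such that $G$ contains a multiple of $2^j$. We store two things.

- A table from Lemma 2 for $X=\bigcup_G\,(N_{j(G)}\cap G)$. By (F2), $|X|\le6(n+1)$, so this takes $O(n\log w)$ bits.
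- By retrieval, the map sending each $z\in Z$ to the index $i$ with $k_i=j(G)$, where $G$ is the gap of $z$. By (F2), $|Z|\le6(n+1)(L+1)$. So this takes $O(n(L+1)\log(L+1)+\log w)=O(n\log w)$ bits.

Given $z$, retrieve $i$ and put $j=k_i$. Look up both $j$-roundings of $z$ in the table for $X$, and use the answers as guesses for $r(z)$.

To see that this works, let $z\in N_k$ for a scale $k$, and let $G$ be its gap. Then $j=j(G)\ge k$, because $z$ itself is a multiple of $2^k$ in $G$. By (F4), both $j$-roundings of $z$ lie in $N_j$. By (F3), one of them lies in $G$. That one belongs to $X$ and has rank $r(z)$. ∎

## 5. Proof of Theorem 1

**The index.** Cover $Z$ by Lemma 3. By one application of Lemma 2, cover the union over all scales $k$ of
$$H(0,k,k^2)\ \cup\ H(w-k,w,k^2).$$
By (F1), this union has at most $\sum_i6n/k_i\le12n$ points. The index therefore takes $O(n\log w)$ bits.

**The query.** In round $i=0,1,\dots,L$, put $k=k_i$ and run
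$$\mathrm{Search}(0,k,k^2)\qquad\text{and}\qquad\mathrm{Search}(w-k,w,k^2).$$
Stop at the first answer.

**The time.** Both $k$ and $w$ are scales, so the table covers everything that Lemma 1 requires. The first call succeeds if $d\le2^k$, and the second succeeds if $g\ge2^{w-k}$. Hence round $i$ succeeds if
$$k_i\ \ge\ m:=\min\{\log d,\ w-\log_2g\}.$$
Since $m\le w$, this holds at the first $i$ with $2^i\ge\log m$. That $i$ is at most $L$ and satisfies $2^i\le2\log m$.

Round $i$ takes time $O(2^i)$, so the total time is $O(\log m)$. Finally, $g\ge D$ gives $m\le1+\min\{\log d,\ w-\log D\}$. ∎

## 6. Further bounds from the same search

Nothing in this section is needed for Theorem 1. Parts (a) and (b) below are Corollary 2 and Theorem 6 of [BBV]. Part (c) improves the $O(n\log w)$ space bound of their Theorem 5.

**Theorem 2.**

**(a)** *Let $n\ge2$, and let $\Delta_M$ and $\Delta_m$ be the largest and smallest distances between consecutive keys. An index of $O(n\log w)$ bits answers queries in time $O(\log\log(\Delta_M/\Delta_m))$.*

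**(b)** *Fix $\varepsilon>0$. An index of $O(nw^\varepsilon)$ bits answers a query $x$, given any key $y$ as a finger, in time $O(\log(\log|x-y|-\log D))$.*

**(c)** *Fix an integer $c\ge1$. An index of $O(n/\log^cn+\log w)$ bits answers queries in time $O(\log(w-\log D))$.*

### Proof of (a)

Put $a=\lfloor\log_2\Delta_m\rfloor$, $b=\lceil\log_2\Delta_M\rceil$ and $t=b-a+1$. By (F1) and (F2), the set $N_b\cup H(a,b,t)$ has $O(n)$ points. Cover it by Lemma 2.

Every query has $g\ge\Delta_m\ge2^a$ and $d\le\Delta_M\le2^b$. By Lemma 1, a single call to $\mathrm{Search}(a,b,t)$ succeeds. The time bound follows from $b-a\le\log_2(\Delta_M/\Delta_m)+2$. ∎

### Proof of (b)

Here we also use the fact that the highest and lowest set bits of a word can be found in constant time [FW]. We need to cover the near points of all heights. The construction adapts an idea of [ABR, BBPV10].

**Lemma 4.** *For fixed $\varepsilon>0$, the set $N_0\cup N_1\cup\dots\cup N_w$ can be covered by a rank table of $O(nw^\varepsilon)$ bits.*

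*Proof.* Fix an integer $c>1/\varepsilon$ and a power of two $B$ with $w^{1/c}<B\le2w^{1/c}$.

For each gap $G$, let $j$ be the largest height such that $G$ contains a multiple of $2^j$. For each $0\le i<c$, and each height $q$ divisible by $B^i$ with $0\le j-q<B^{i+1}$, put $N_q\cap G$ into a set $X$. There are at most $B$ such heights for each $i$, so $|X|\le6cB(n+1)$ by (F2). Lemma 2 covers $X$ with $O(nw^{1/c}\log w)=O(nw^\varepsilon)$ bits.

Given $z$, let $h$ be the largest height such that $2^h$ divides $z$, and put $q_i=B^i\lceil h/B^i\rceil$. For each $i<c$ with $q_i\le w$, look up both $q_i$-roundings of $z$. Use the answers as guesses.

Suppose that $z\in N_k$, and let $G$ be its gap, with $j$ as above. Then $k\le h\le j$. Take the least $i\ge0$ with $j-h<B^{i+1}$. We have $i<c$ because $B^c>w$. Also $h\le q_i\le j$: either $i=0$ and $q_i=h$, or $q_i<h+B^i\le j$ by the minimality of $i$.

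It follows that $N_{q_i}\cap G\subseteq X$ and that $G$ contains a multiple of $2^{q_i}$. By (F3) and (F4), some $q_i$-rounding of $z$ lies in $N_{q_i}\cap G$. It supplies the right guess. ∎

This table also covers every set $H(a,b,0)$, because the endpoints and midpoint of a cell of height $h\ge1$ that holds a key lie in $N_{h-1}$.

Given $x$ and $y$, put $b=\lceil\log|x-y|\rceil$, so that $b\le w$ and $d\le2^b$. In round $i=0,1,\dots,L$, run
$$\mathrm{Search}(\max\{0,b-k_i\},\,b,\,0).$$
Round $i$ takes time $O(2^i)$. By Lemma 1, it succeeds once $k_i\ge b-\log_2g$. As in Section 5, the total time is $O(\log(b-\log_2g))$. Finally, $b-\log_2g\le\log|x-y|-\log D+2$. ∎

### Proof of (c)

In the round with scale $k$, run only $\mathrm{Search}(w-k,w,k^{c+3})$. The time analysis of Section 5 applies with $m=w-\log_2g$, provided that we cover
$$X=\{0,2^w\}\ \cup\ \bigcup_kH(w-k,w,k^{c+3}),$$
where $k$ ranges over the scales.

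Put $\lambda=\lfloor\frac12\log_2n\rfloor$. The scales $k\le\lambda$ contribute only multiples of $2^{w-\lambda}$, of which there are at most $\sqrt n+1$. By (F1), the other scales contribute at most
$$\sum_{k>\lambda}\frac{3n}{k^{c+2}}\ \le\ \frac{6n}{(\lambda+1)^{c+1}}$$
points. Hence $|X|=O(n/\log^{c+1}n)$. Storing $z\mapsto r(z)$ on $X$ directly by retrieval takes $O(n/\log^cn+\log w)$ bits. ∎
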